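\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tT}{\theta_{\rm T}}
\newcommand{\cB}{{\cal B}}
\newcommand{\tr}{\,{\rm tr}\,}

\begin{document}

\title{Self-acceleration, self-levitation, and the Taylor cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a charged body of arbitrary shape can be held up by its own electric field. For rigid hyperbolic motion we show that the self-force opposes the acceleration for every charge distribution, as Steane suggested. We then treat test bodies outside an uncharged Schwarzschild black hole of mass $M$, where the answer depends on the angle the body subtends at the hole. No charged body obeying the strong energy condition can levitate if it lies at radii above $300M$, within a cone of half-angle $\tT\simeq 49.29^\circ$. This is the angle found by Taylor for electrified liquid surfaces. For sufficiently narrow cones the prohibition extends down to the horizon. The angle $\tT$ is sharp: in every wider cone, and arbitrarily far from the hole, we construct a body which hovers in exact equilibrium and whose matter satisfies the weak, strong and dominant energy conditions.
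\end{abstract}

\maketitle

\section{Introduction}

Cornish observed that the two charges of a transversely accelerating dipole push one another forwards, and inferred that a dipole might sustain its own acceleration \cite{Cornish}. Such an object could also float in a gravitational field. Steane showed that the solution requires negative bare mass \cite{Steane}. He modelled the dipole by two uniformly charged shells and found, analytically for well separated shells and numerically otherwise, that the total self-force opposes the acceleration. He suggested that this holds for more general charge distributions, and left the matter open.

Later work gave series for the self-force of a single spherical shell, first uniformly charged \cite{Steane14} and then carrying any axially symmetric charge \cite{Steane18}. General distributions have been treated to first order in the acceleration \cite{Ori,Pad}. All these calculations concern flat spacetime, so the only gravitational field they describe is that of the Rindler frame.

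Curvature changes the problem. A point charge $q$ at radius $R$ outside a Schwarzschild hole feels a repulsive self-force $q^2M/R^3$ \cite{Vilenkin,SmithWill}. This can formally balance its weight, though only where the point model fails \cite{Krtous}. An exact equilibrium between a neutral hole and a charged source is known, but the source is a naked singularity \cite{Alekseev}. A body which surrounds the hole can of course be in equilibrium, so one has to require that it lie to one side. Theorems excluding equilibrium under such a separation condition assume a totally geodesic separating surface, which in the charged case must be an equipotential \cite{BS,BGS}. They do not cover a general charged body above a neutral hole.

We shall confirm Steane's suggestion for every charge distribution in flat spacetime, and then find how far it survives in Schwarzschild spacetime. For bodies not too close to the hole there is a sharp threshold. It is the half-angle of Taylor's cone \cite{Taylor}, defined through the Legendre function $P_{1/2}$ by
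\begin{equation}
P_{1/2}(-\cos\tT)=0,\qquad \tT\simeq 49.29^\circ .
\end{equation}
Up to this angle levitation is impossible. Beyond it levitation occurs, without negative mass. The only numerical input we need is $0.65<\gamma<0.655$, where $\gamma\equiv\cos\tT$.

Section \ref{s.rindler} sets out the balance laws and treats hyperbolic motion. Section \ref{s.hole} proves the non-existence results for a black hole. Section \ref{s.lev} constructs the levitating body, and section \ref{s.conc} concludes. Some inequalities are proved in the appendices.

\section{The accelerating body} \label{s.rindler}

We use Gaussian units, with Newton's constant and the speed of light equal to 1. The metric is $-N^2\dd t^2+\dd l^2$, with $N$ and $\dd l^2$ independent of $t$, and $D$ is the spatial covariant derivative. As in \cite{Steane}, the gravity produced by the body and its field is neglected.

A {\em body} is a static charge density $\rho$, a bare energy density $\mu$ and a stress tensor $S_{ij}$ (positive for pressure). We take these to be bounded and to vanish outside a compact region on which $N>0$. There are no currents. The electric field obeys $E_i=-N^{-1}D_i\Phi$ and $D_iE^i=4\pi\rho$. Its energy density is $U=E^2/8\pi$, and its stress, in an orthonormal frame, is $\Pi_{ij}=U\delta_{ij}-E_iE_j/4\pi$. The field equations give
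\begin{equation}
D_j(N\Pi^{ij})+U D^iN=-N\rho E^i. \label{fieldbal}
\end{equation}
The body {\em levitates} if it is in equilibrium with no external support, that is, if
\begin{equation}
D_j(NS^{ij})+\mu D^iN=N\rho E^i \label{equil}
\end{equation}
holds everywhere in the sense of distributions. This includes the condition that no force is applied at its surface.

Forces acting at different places can be summed in more than one way. It is convenient to specify the way by a vector field $X$ (cf.\ \cite{Harte}), and to write the self-force as
\begin{equation}
F[X]=\int N\rho\,E\cdot X\,\dd V .
\end{equation}
Integration by parts in (\ref{fieldbal}) gives, for any charge distribution,
\begin{equation}
-F[X]=\int\left(U X\cdot DN-N\Pi^{ij}D_iX_j\right)\dd V+\oint N\Pi^{ij}X_in_j\,\dd A , \label{Ffield}
\end{equation}
where the last integral is over the horizon and infinity. For a levitating body, (\ref{equil}) gives also
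\begin{equation}
F[X]=\int\left(\mu X\cdot DN-NS^{ij}D_iX_j\right)\dd V . \label{Fmatter}
\end{equation}

A body in rigid hyperbolic motion is static in the Rindler frame, where $N=x$ and space is the flat half-space $x>0$. The two definitions of self-force discussed in \cite{Steane} have the $x$-components
\[
F_1=\int\rho E_x\,\dd V,\qquad F_2=\int\frac{x}{L}\,\rho E_x\,\dd V,
\]
where $1/L$ is the acceleration of a reference point. They correspond to $X=\hat{\bf x}/x$ and $X=\hat{\bf x}/L$. The potential of a unit charge at height $x'$ and transverse distance $\ell$ is \cite{Fulton,Steane18}
\[
\frac{x^2+x'^2+\ell^2}{[(x^2+x'^2+\ell^2)^2-4x^2x'^2]^{1/2}}-1 .
\]
Hence the field of a body is finite and normal to the horizon at $x=0$, and falls as the inverse fourth power of distance. Equation (\ref{Ffield}) becomes
\begin{align}
F_1&=-\frac1{4\pi}\int_{x>0}\frac{E_y^2+E_z^2}{x}\,\dd V-\frac1{8\pi}\int_{x=0}E_x^2\,\dd y\,\dd z, \label{F1}\\
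F_2&=-\frac1L\int_{x>0}U\,\dd V . \label{F2}
\end{align}
The second of these is the redshift-weighted balance law of Bimonte {\em et al.} \cite{Bimonte}, applied to the electric field. Both also hold for finitely many smooth charged shells, since the force on a surface charge is the jump in the Maxwell stress. If $E_y=E_z=0$ everywhere then $\Phi$ depends on $x$ alone, and so vanishes by its decay in $y$. Comparing (\ref{F2}) with (\ref{Fmatter}), we have:

\medskip\noindent{\bf Result 1.} {\em For every non-zero charge distribution in rigid hyperbolic motion, $F_1<0$ and $F_2<0$. A self-accelerating charged body would need the negative bare mass $\int\mu\,\dd V=-\int U\,\dd V$, whatever its internal stresses.}

\section{Self-force outside a black hole} \label{s.hole}

\subsection{Summing the forces}

Now let $N^2=1-2M/R$ and $\dd l^2=\dd R^2/N^2+R^2\dd\Omega^2$. The hole is uncharged, and the field is regular on the horizon and vanishes at infinity. In this section we put $M=1$. Space has no translational symmetry, so we must choose $X$. We take
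\begin{equation}
X=\cos\theta\,\partial_R+(\ln N)\sin\theta\,\partial_\theta ,
\end{equation}
which tends to the unit vector $\hat{\bf z}$ at large $R$, and write $F=F[X]$. Define
\[
a=\frac1{R(R-2)}=\sum_{n\ge2}\frac{2^{n-2}}{R^n},\qquad
b=-\ln N-\frac1R=\sum_{n\ge2}\frac{2^{n-1}}{nR^n},
\]
so that $0<b<a$. We have $X\cdot DN=Na\cos\theta$. The $R\theta$ component of $D_{(i}X_{j)}$ is proportional to $R^2a-N^{-2}$, which is zero. The diagonal orthonormal components are $-(a,b,b)\cos\theta$. For a levitating body, (\ref{Fmatter}) therefore reads
\begin{equation}
F=\int N\cos\theta\left[(a-b)(\mu+S_{RR})+b\,(\mu+\tr S)\right]\dd V . \label{Fsec}
\end{equation}
Stress now contributes to the weight, so we need a condition on stress as well as on mass. The strong energy condition states that $\mu+S_i\ge0$ for each principal stress $S_i$, and that $\mu+\tr S\ge0$. If it holds and the body lies in $\theta\le\pi/2$, then levitation requires $F\ge0$. We shall prove the following.

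\medskip\noindent{\bf Result 2.} {\em Every non-zero charge distribution has $F<0$ if it lies in either of these regions:

(a) $\theta\le\tT$ and $R\ge300M$;

(b) $\theta\le\alpha_0$ and $R>2M$, where $\alpha_0>0$ is a universal constant.

\noindent Hence no charged body which lies in one of them and obeys the strong energy condition can levitate.}

\medskip
No symmetry is assumed, and the charge may take both signs.

Put $s=R-2$, and let $u$ be the potential minus its constant value on the horizon. In the rest of this section $\nabla$ and $\Delta$ act on the unit sphere, and $\dd\omega=\dd\Omega/2\pi$. Where there is no charge, the field equation is
\begin{equation}
\Delta u+\tfrac34u=\cB u,\qquad \cB\equiv-s(s+2)\partial_s^2-2s\partial_s+\tfrac34 . \label{laplace}
\end{equation}
Below the body, the multipoles of $u$ with $l\ge1$ are proportional to $sP_l'(1+s)$, and the monopole vanishes because the hole is uncharged \cite{CohenWald}. In particular $e\equiv\partial_su|_{s=0}$ satisfies $\int e\,\dd\omega=0$.

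For radial functions with $f(0)=0$ we use the inner product $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,\dd s/s^2$, its norm $\|\cdot\|$, and the non-negative forms
\[
H[f]=\int_0^\infty\!\Big(f'-\frac f{2s}\Big)^2\dd s,\qquad
T[f]=\int_0^\infty\! s\,\big[(f/s)'\big]^2\dd s,\qquad
K[f]=\int_0^\infty\! k f'^2\,\dd s ,
\]
where $k=R^2b-1>0$. The following relations of Hardy--Rellich type are derived in appendix \ref{a.rad}:
\begin{align}
\int_0^\infty f'^2\,\dd s&=H[f]+\tfrac14\|f\|^2, \label{hardy}\\
B[f]\equiv\langle f,\cB f\rangle&=H[f]+2T[f]+f'(0)^2, \label{Bform}\\
\|\cB f\|^2&\ge4H[f]+3T[f]-\tfrac52f'(0)^2 . \label{rellich}
\end{align}

The volume integrand in (\ref{Ffield}) is $N\cos\theta\,(aE_\perp^2+bE_R^2)/4\pi$, with $E_R=-\partial_su$, $E_\perp=|\nabla u|/NR$ and $N\dd V=R^2\dd s\,\dd\Omega$. The horizon contributes $\oint e^2\cos\theta\,\dd A/8\pi$ with $\dd A=4\,\dd\Omega$, and infinity contributes nothing. Using (\ref{hardy}), we obtain the exact expression
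\begin{equation}
-2F=\int\cos\theta\left\{\|\nabla u\|^2+\tfrac14\|u\|^2+H[u]+K[u]+2e^2\right\}\dd\omega . \label{Fexact}
\end{equation}
Unlike (\ref{F1}), this has no evident sign. The field extends behind the hole, where $\cos\theta<0$, and the weight of that part acts to lift the body.

To control it we use the absence of charge there. Suppose the region $\Gamma=\{\theta>\alpha\}$ is free of charge. Let $g$ be the value of $u$ at $\theta=\alpha$, and let a bar denote the average over azimuth. Multiply (\ref{laplace}) by $\eta u$, where $\eta(\theta)$ is smooth on $\Gamma$ and $\eta(\alpha)=0$. Two integrations by parts give
\begin{equation}
\int_\Gamma\eta\left(\|\nabla u\|^2+B[u]\right)\dd\omega
-\int_\Gamma\left(\tfrac34\eta+\tfrac12\Delta\eta\right)\|u\|^2\dd\omega
-\tfrac12\eta'(\alpha)\sin\alpha\;\overline{\|g\|^2}=0 . \label{mult}
\end{equation}

\subsection{Bodies within the Taylor cone}

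To prove part (a), take $\alpha=\tT$ and $\eta=\gamma-\cos\theta\ge0$, for which $\Delta\eta=2\cos\theta$. Add (\ref{mult}) to (\ref{Fexact}) and use (\ref{Bform}). The contribution of $\Gamma$ to $-2F$ becomes
\begin{equation}
\gamma J[u]-\tfrac12\sin^2\tT\,\overline{\|g\|^2}
+\int_\Gamma\left\{\gamma H+2\eta T+K\cos\theta+(\gamma+\cos\theta)e^2\right\}\dd\omega , \label{outer}
\end{equation}
where
\[
J[u]=\int_\Gamma\left(\|\nabla u\|^2-\tfrac34\|u\|^2\right)\dd\omega .
\]
Inside the cone $\tan^2\theta<9/4$, so completing a square gives
\[
\cos\theta\sin\theta\left[(\partial_\theta u)^2+\tfrac14u^2\right]\ge\tfrac19\,\partial_\theta(u^2\sin^2\theta).
\]
The interior therefore contributes at least
\begin{equation}
\tfrac19\sin^2\tT\,\overline{\|g\|^2}+\gamma\int_{\theta<\tT}H\,\dd\omega . \label{inner}
\end{equation}

Let $Y$ be the positive multiple of $P_{1/2}(-\cos\theta)$ with $\int_\Gamma Y^2\dd\omega=1$, and let $\beta=Y'(\tT)\sin\tT$. This $Y$ is the lowest Dirichlet eigenfunction of $-\Delta$ on $\Gamma$, and its eigenvalue is exactly $3/4$. This is where Taylor's angle enters. Write $u=c(s)Y+w$ on $\Gamma$, with $w$ orthogonal to $Y$ at each $s$. Green's identity and (\ref{laplace}) give
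\begin{equation}
\cB c=\beta\bar g,\qquad J[u]=J[w]-2\beta\langle c,\bar g\rangle=J[w]-2B[c]. \label{proj}
\end{equation}
In appendix \ref{a.ang} we prove that any $w$ orthogonal to $Y$, with boundary value $g$, obeys
\begin{equation}
J[w]\ge\frac{7\sin^2\tT}{18\gamma}\,\overline{\|g\|^2}+\frac{\beta^2}{3}\|\bar g\|^2 . \label{angular}
\end{equation}
Since $\frac12-\frac19=\frac7{18}$, the first term on the right cancels the boundary terms in (\ref{outer}) and (\ref{inner}). By (\ref{proj}), (\ref{Bform}) and (\ref{rellich}), what remains of $\gamma J[u]$ is at least
\[
\gamma\left(\tfrac13\|\cB c\|^2-2B[c]\right)\ge-\gamma\left(\tfrac23H[c]+3T[c]+\tfrac{17}6c'(0)^2\right).
\]
The Cauchy--Schwarz inequality gives $H[c]\le\int H[u]\,\dd\omega$, and likewise for $T[c]$ and $c'(0)^2$. Collecting terms,
\begin{equation}
-2F\ge\int\left\{\frac\gamma3H-3\gamma T-\Big(1+\frac{11\gamma}6\Big)e^2-K\right\}\dd\omega
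\ge\int\left\{\tfrac15H-2T-\tfrac94e^2-K\right\}\dd\omega . \label{collected}
\end{equation}

The last integral is over the whole sphere and has constant coefficients, so it is a sum over real spherical harmonics. There is no charge below $s_0=298$. On $[0,s_0]$ each multipole $f$ is thus, up to sign, $s$ times a polynomial with non-negative coefficients. For such functions appendix \ref{a.rad} gives
\begin{equation}
T[f]\le\frac{2H[f]}{s_0},\qquad f'(0)^2\le\frac{4H[f]}{s_0},\qquad K[f]\le\frac{42H[f]}{s_0}. \label{small}
\end{equation}
It follows that
\[
-2F\ge\left(\frac15-\frac{55}{298}\right)\int H[u]\,\dd\omega .
\]
The coefficient is positive. The integral vanishes only if $u\propto\sqrt s$, which for a bounded potential means $u=0$. This proves part (a).

\subsection{Narrow bodies at any height}

For part (b), let the charge lie in $\theta\le\alpha$ with $\alpha<\pi/6$. Write
\[
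{\cal G}=\int\|\nabla u\|^2\dd\omega,\qquad {\cal Q}=\int\|u\|^2\dd\omega,\qquad {\cal E}=\int e^2\dd\omega .
\]
Fix a smooth $\eta\ge0$ which is $0$ for $\theta\le\pi/6$ and $3$ for $\theta\ge\pi/3$, and add (\ref{mult}) to (\ref{Fexact}). Where $\cos\theta<0$ we use the bound $K[f]\le\frac43T[f]+{\rm const}\,\|f\|^2$ from appendix \ref{a.rad}. This gives
\begin{equation}
-2F\ge\tfrac12{\cal G}+{\cal E}-C{\cal Q}, \label{narrow}
\end{equation}
with a universal constant $C$. We must show that $\cal Q$ is relatively small when the cone is narrow.

Let $\zeta(\theta)$ be $0$ for $\theta\le\alpha$, $1$ for $\theta\ge\sqrt\alpha$, and linear in $\ln\theta$ in between. Then $\int[(1-\zeta)^2+|\nabla\zeta|^2]\dd\omega\to0$ as $\alpha\to0$. Fix a real normalized spherical harmonic $Y_{lm}$, and put
\[
u_{lm}=\int Y_{lm}u\,\dd\omega,\qquad f=\int\zeta Y_{lm}u\,\dd\omega,\qquad y=(1-\zeta)Y_{lm}.
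\]
Equation (\ref{laplace}) holds wherever $\zeta\ne0$, so
\begin{equation}
\left[\cB-\tfrac34+l(l+1)\right]f=\int\left[\nabla y\cdot\nabla u-l(l+1)\,yu\right]\dd\omega . \label{cut}
\end{equation}
Both the right hand side and $f-u_{lm}$ have squared norm at most $o(1)({\cal G}+{\cal Q})$. Here $o(1)$ tends to zero with $\alpha$ and does not depend on the charge distribution.

For $l\ge1$ the left hand side of (\ref{cut}) has norm at least $\frac54\|f\|$, because $B[f]\ge0$. For $l=0$, equations (\ref{Bform}) and (\ref{rellich}) give
\[
\|(\cB-\tfrac34)f\|^2\ge\tfrac9{16}\|f\|^2-4f'(0)^2 .
\]
In this case the neutrality of the hole implies $f'(0)=-\int ye\,\dd\omega$, so $f'(0)^2\le o(1){\cal E}$. Thus for each fixed $l,m$ we have $\|u_{lm}\|^2\le o(1)({\cal G}+{\cal Q}+{\cal E})$. The multipoles with $l\ge n$ together contribute at most ${\cal G}/n^2$ to $\cal Q$. Taking first $n$ large and then $\alpha$ small, we obtain $C{\cal Q}\le({\cal G}+{\cal E})/4$. Then (\ref{narrow}) gives $F<0$ unless $u=0$, which proves part (b).

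\section{A levitating body} \label{s.lev}

We now show that the angle in Result 2(a) cannot be increased, even if one demands a larger distance and stronger energy conditions.

\medskip\noindent{\bf Result 3.} {\em For every $\alpha>\tT$ and every $R_1$ there is a levitating charged body in the region $\theta\le\alpha$, $R\ge R_1$, throughout which
\begin{equation}
\mu>|S_1|+|S_2|+|S_3| . \label{strict}
\end{equation}
Its matter therefore satisfies the weak, strong and dominant energy conditions.}

\medskip
The physical idea is as follows. Taylor's cone is held together by tension alone. According to (\ref{Fsec}), far from the hole, matter in tension weighs very little when $\mu+\tr S\simeq0$, and this is compatible with (\ref{strict}). If the charge is spread over a further angle $\delta$, the field supplies a lift of order $\delta$. Some matter must then be in compression, but its weight is only of order $\delta^2$. Both effects grow as the logarithm of the length of the cone, while the effects of its ends stay bounded.

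\subsection{The equilibrium equation}

Restore $M$ and use isotropic coordinates. With $r_h=M/2$ and $\psi=1+r_h/r$, one has $R=r\psi^2$, $\dd l^2=\psi^4\dd{\bf x}^2$ and $N=(r-r_h)/(r+r_h)$. In this section $\nabla$ is the Euclidean gradient. Define
\[
\tilde\rho=\psi^6\rho,\qquad\tilde\mu=N\psi^6\mu,\qquad\tau_{ij}=-N\psi^6S_{ij},
\]
where $S_{ij}$ is in orthonormal components, so that $\tau$ is positive for tension. Since $\nabla\ln\psi^2=-(1-r_h/r)\nabla\ln N$, equation (\ref{equil}) is exactly equivalent to
\begin{equation}
\partial_j\tau_{ij}+f_i=0,\qquad {\bf f}=-\tilde\rho\nabla\Phi-m\nabla\ln N,\qquad
\tilde\mu=m+(1-r_h/r)\tr\tau . \label{flatform}
\end{equation}
We may therefore prescribe $\tilde\rho$ and the function $m$, solve a problem in Euclidean statics for $\tau$, and read off $\tilde\mu$.

The body will fill the sector
\[
\Sigma=\{1\le r\le\Lambda,\ \theta\le\tT+\delta\},\qquad \Lambda>2,\quad\tT+\delta<\min(\alpha,\pi/3).
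\]
Let ${\bf f}$ be any bounded axially symmetric load on $\Sigma$ with $f_\phi=0$ and $\int f_z\,\dd^3x=0$. Split it as ${\bf f}={\bf f}^{(1)}+{\bf f}^{(2)}$, where
\[
{\bf f}^{(2)}=\frac{2\hat{\bf z}}{\Lambda r^2}\int_1^\Lambda f_z(r',\theta)\,r'^2\dd r'\quad\mbox{for }r\ge\Lambda/2,
\]
and ${\bf f}^{(2)}=0$ otherwise. Then ${\bf f}^{(1)}$ has zero resultant on each cone of constant $\theta$, and ${\bf f}^{(2)}$ has zero resultant on each cap of constant $r$. The usual membrane formulae for cones and domes \cite{Timoshenko} give a stress which is diagonal in the spherical basis:
\begin{equation}
\begin{aligned}
\tau_r&=-\frac1{r^2\cos\theta}\int_1^rf^{(1)}_z\,r'^2\dd r', \qquad
\tau_\theta=\frac r{\sin^2\theta}\int_0^\theta f^{(2)}_z\sin\theta'\,\dd\theta',\\
\tau_\phi&=rf^{(1)}_\theta\tan\theta+rf_r^{(2)}-\tau_\theta .
\end{aligned} \label{membrane}
\end{equation}
Substitution confirms the two equilibrium conditions
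\[
\frac{\partial_r(r^2\tau_r)}{r^2}-\frac{\tau_\theta+\tau_\phi}r+f_r=0,\qquad
\frac{\partial_\theta(\tau_\theta\sin\theta)-\tau_\phi\cos\theta}{r\sin\theta}+f_\theta=0 .
\]
Also $\tau_r=0$ at $r=1,\Lambda$ and $\tau_\theta=0$ at $\theta=\tT+\delta$, so the surface is free of traction. For fixed $\Sigma$, the map ${\bf f}\mapsto\tau$ is linear and bounded in the supremum norm.

\subsection{The charged cone without gravity}

Let $\sigma(\theta)=1/(\delta\sin\theta)$ in the layer $\tT\le\theta\le\tT+\delta$, and zero elsewhere. Take
\[
\tilde\rho=\sigma(\theta)\,r^{-3/2}/4\pi\qquad(1\le r\le\Lambda).
\]
Let $\Phi_0$ be its Coulomb potential. The load $-\tilde\rho\nabla\Phi_0$ has zero resultant, so (\ref{membrane}) gives a stress $\tau^0$. Let $n_0=\sum_i\max(-\tau^0_i,0)$ be the total compression at each point. Define
\begin{equation}
W=\frac{\cos\theta}{r^2},\qquad {\cal F}=-\int W\tilde\rho\,[\Phi_0-\Phi_0(0)]\,\dd^3x . \label{calF}
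\end{equation}
We shall show that $\delta$ and $\Lambda$ can be chosen so that
\begin{equation}
{\cal F}>2\int_\Sigma Wn_0\,\dd^3x . \label{gain}
\end{equation}

First extend the charge to all $0<r<\infty$. A potential for it is $\Phi_\infty=-r^{1/2}p(\theta)$, where $p$ is the regular solution of $\Delta p+\frac34p=\sigma$ on the sphere:
\[
p(\theta)=\frac1{C_0}\int P_{1/2}(\cos\theta_<)\,P_{1/2}(-\cos\theta_>)\,\sigma(\theta')\sin\theta'\,\dd\theta' .
\]
Here $\theta_<$ and $\theta_>$ are the lesser and greater of $\theta,\theta'$. The constant $C_0$ is $\sin\theta$ times the Wronskian of the two Legendre functions, and evaluating it at $\tT$ shows that it is positive. In the layer the first Legendre factor is positive, and the second grows linearly from zero. Hence, with $\xi=(\theta-\tT)/\delta$, we have in the layer
\begin{equation}
C_1\delta\le p\le C_2\delta,\qquad p'\sin\theta=\xi+O(\delta). \label{layer}
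\end{equation}
The second relation follows by integrating the equation for $p$ from $\tT$, where $p'=O(\delta)$. The constants $C_i$ are positive and independent of $\Lambda$ and of small $\delta$.

The load on the infinite cone is $\sigma(\frac12p\,\hat{\bf r}+p'\hat{\boldsymbol\theta})/4\pi r^2$. It is balanced by
\[
\tau_r^\infty=\frac{\sigma\,(p'\tan\theta-p/2)}{4\pi r},\qquad\tau^\infty_\theta=0,\qquad
\tau_\phi^\infty=\frac{\sigma p'\tan\theta}{4\pi r}.
\]
By (\ref{layer}), these can be negative only where $\xi=O(\delta)$, and there they are $O(\delta\sigma/r)$. Note that $\sigma\sin\theta\,\dd\theta=\dd\xi$. The compression in $\tau^\infty$, integrated over angles, is therefore $O(\delta^2)/r$.

Next we estimate the effect of cutting off the ends. The integral of the extended charge against $|{\bf x}-{\bf x}'|^{-1}-r'^{-1}$ converges and equals $\Phi_\infty$, because the difference is harmonic and homogeneous of degree $1/2$. Removing the charge in $r<1$ and in $r>\Lambda$ gives, on $\Sigma$,
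\[
\Phi_0-\Phi_0(0)=\Phi_\infty+O_\delta(1+r\Lambda^{-1/2}),\qquad
\nabla\Phi_0=\nabla\Phi_\infty+O_\delta(r^{-2}+\Lambda^{-1/2}).
\]
The constants in $O_\delta$ may depend on $\delta$ but not on $\Lambda$; the powers of $\Lambda$ follow by scaling. Put $\epsilon(r)=r^{-1/2}+(r/\Lambda)^{1/2}$. The error in the potential is $O_\delta(r^{1/2}\epsilon)$ and that in the load is $O_\delta(\epsilon/r^2)$. The whole of ${\bf f}^{(2)}$ is also $O_\delta(\epsilon/r^2)$, since it is $O_\delta(r^{-2})$ and vanishes for $r<\Lambda/2$. Hence (\ref{membrane}) gives $\tau^0=\tau^\infty+O_\delta(\epsilon/r)$. As $\int_1^\Lambda\epsilon\,\dd r/r\le4$, we find
\begin{align*}
{\cal F}&=\tfrac12\ln\Lambda\int_0^1p\cos\theta\,\dd\xi+O_\delta(1)\ \ge\ C_3\,\delta\ln\Lambda+O_\delta(1),\\
\int_\Sigma Wn_0\,\dd^3x&\le C_4\,\delta^2\ln\Lambda+O_\delta(1).
\end{align*}
Choosing first $\delta$ small and then $\Lambda$ large establishes (\ref{gain}). From now on both are fixed.

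\subsection{Exact equilibrium above the hole}

The potential of a unit charge outside an uncharged hole was found by Copson and corrected by Linet \cite{Copson,Linet}. In isotropic coordinates it is
\[
G=\frac1{RR'}\left(\frac{\cal D}d+2r_h+\frac{r_h^2\,d}{\cal D}\right),\qquad
d=|{\bf x}-{\bf x}'|,\quad{\cal D}^2=(r^2-r_h^2)(r'^2-r_h^2)+r_h^2d^2,
\]
and $\Phi=\int G\tilde\rho\,\dd^3x'$. For small $M$, on $\Sigma\times\Sigma$,
\[
G=\frac1d-\frac Md\left(\frac1r+\frac1{r'}\right)+\frac M{rr'}+M^2\left(\frac{A_1}d+A_2+A_3d\right),
\]
where the $A_i$ are smooth, uniformly in $M$. Thus $\nabla\Phi\to\nabla\Phi_0$ uniformly on $\Sigma$ as $M\to0$. Since $G$ is symmetric and $(\partial_z+\partial_{z'})d=0$, we also have
\begin{equation}
-\int\tilde\rho\,\partial_z\Phi\,\dd^3x=M{\cal F}+O(M^2),\qquad \partial_z\ln N=MW+O(M^2). \label{weak}
\end{equation}
As a check, for a small body of charge $q$ on the axis, the term $\Phi_0(0)$ in (\ref{calF}) yields the known repulsion $q^2M/r^3$.

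Now set $m=2n_0+\kappa$ on $\Sigma$. Choose the constant $\kappa$ so that the load in (\ref{flatform}) has $\int f_z\,\dd^3x=0$ exactly. Define $\tau$ by (\ref{membrane}) and $\tilde\mu$ by (\ref{flatform}). This is an exact solution of (\ref{equil}).

It remains to check (\ref{strict}). By (\ref{weak}) and (\ref{gain}), as $M\to0$,
\[
\kappa\to\kappa_0\equiv\frac{{\cal F}-2\int_\Sigma Wn_0\,\dd^3x}{\int_\Sigma W\,\dd^3x}>0 .
\]
The load tends uniformly to $-\tilde\rho\nabla\Phi_0$, so $\tau\to\tau^0$ uniformly. Since $\tr\tau^0+2n_0=\sum_i|\tau_i^0|$, it follows that
\[
\tilde\mu-\sum_i|\tau_i|\to\kappa_0\quad\mbox{uniformly on }\Sigma .
\]
Hence (\ref{strict}) holds for every sufficiently small $M>0$. The body lies at $R/M\ge1/M$. By rescaling all lengths we obtain a body as far as we please from a hole of any given mass. This proves Result 3.

The solution survives the replacement $(\rho,\mu,S)\to(\lambda\rho,\lambda^2\mu,\lambda^2S)$, so the body can be made light enough for its own gravity to be negligible. Its charge is essential: an uncharged body has $F=0$, which is incompatible with (\ref{Fsec}) and (\ref{strict}) in $\theta<\pi/2$.

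\section{Conclusion} \label{s.conc}

In flat spacetime, the self-force in rigid hyperbolic motion opposes the acceleration for every charge distribution, under either definition of total force. The conclusion of \cite{Steane} thus holds independently of any model of the dipole.

In Schwarzschild spacetime the corresponding statement holds up to Taylor's angle, for bodies above $300M$, and fails beyond that angle. A body with positive energy can then hover while lying wholly on one side of the hole, counterbalanced by the part of its electric field which lies on the other side. The number $F$ depends on how the forces are summed, but the existence or non-existence of equilibrium does not.

The levitating bodies are very long and carry stresses comparable to their energy density. We have not supplied a constitutive law for them, nor examined their stability. The radius $300M$ is not optimal. For bodies allowed to approach the horizon we have shown only that the critical angle lies between a positive constant $\alpha_0$ and $\tT$. Whether it still equals $\tT$ is an open question.

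\appendix

\section{The angular inequality} \label{a.ang}

It is enough to prove (\ref{angular}) at each fixed $s$, with absolute values in place of norms, and for each azimuthal Fourier mode separately.

For a mode of order $m\ne0$ we have $\bar g=0$, and $w$ vanishes at $\theta=\pi$. Since $m^2/\sin^2\theta-\frac34\ge1/(4\sin^2\theta)$,
\[
J[w]\ge\int_{\tT}^\pi\overline{|w\,\partial_\theta w|}\,\dd\theta\ge\tfrac12\overline{g^2}.
\]
This suffices, because $7(1-\gamma^2)/18\gamma<0.35$.

For $m=0$, put $A=\int_\Gamma Y\dd\omega=4\beta/3$. The measure of $\Gamma$ is $1+\gamma$. We first show that
\begin{equation}
A^2\ge\tfrac45(1+\gamma). \label{Abound}
\end{equation}
This is equivalent to saying that the standard deviation of $Y$ over $\Gamma$ is at most half its mean. With $x=(1+\cos\theta)/2$, the hypergeometric series is
\[
P_{1/2}(-\cos\theta)=1-\tfrac34x-\tfrac{15}{64}x^2-\cdots,
\]
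and all later coefficients are negative. It vanishes at $x_0=(1+\gamma)/2<0.8275$. It therefore equals $\sum_{n\ge1}a_n(1-y^n)$, where $y=x/x_0$ is uniformly distributed on $[0,1]$, and
\[
a_n>0,\qquad\sum a_n=1,\qquad a_1<0.621,\qquad a_2<0.161 .
\]
The function $1-y^n$ has mean $n/(n+1)$, and its standard deviation is $(2n+1)^{-1/2}$ times its mean. By the triangle inequality it is enough that $\sum a_nd_n\ge0$, where
\[
d_n=\frac n{n+1}\left(\frac12-\frac1{\sqrt{2n+1}}\right).
\]
The $d_n$ increase with $n$, and $d_1>-0.0387$, $d_2>0.0351$, $d_3>0.0915$. Hence
\[
\sum a_nd_n\ge0.621\,d_1+0.161\,d_2+0.218\,d_3>0,
\]
which proves (\ref{Abound}).

Now write $w=g(1-AY)+z$. The function $z$ vanishes on the boundary and is orthogonal to $Y$. The second Dirichlet eigenvalue of $\Gamma$ is at least the second eigenvalue of the whole sphere, which is 2. Thus
\[
\int_\Gamma|\nabla w|^2\dd\omega=\tfrac34A^2g^2+\int_\Gamma|\nabla z|^2\dd\omega\ge\tfrac34A^2g^2+2\int_\Gamma z^2\dd\omega .
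\]
Also $\frac34w^2\le\frac65g^2(1-AY)^2+2z^2$, and (\ref{Abound}) gives $\int_\Gamma(1-AY)^2\dd\omega=1+\gamma-A^2\le A^2/4$. Therefore $J[w]\ge\frac9{20}A^2g^2$. Since $\beta^2/3=3A^2/16$,
\[
J[w]-\tfrac13\beta^2g^2\ge\tfrac{21}{80}A^2g^2\ge\tfrac{21}{100}(1+\gamma)g^2\ge\frac{7(1-\gamma^2)}{18\gamma}\,g^2 .
\]
The last step holds for $\gamma\ge50/77$, and so for $\gamma>0.65$. This proves (\ref{angular}).

\section{Radial estimates} \label{a.rad}

The functions $f$ that occur are smooth near $s=0$, with $f(0)=0$. They have locally square-integrable second derivatives, and at large $s$ they are power series in $1/s$. Put
\[
v=f/s,\qquad h=f'-f/2s=sv'+v/2 .
\]
Integration by parts gives
\begin{equation}
2\int_0^\infty\frac{ff'}s\,\dd s=\|f\|^2,\qquad-2\int_0^\infty\frac{ff''}s\,\dd s=2T+f'(0)^2, \label{parts}
\end{equation}
from which (\ref{hardy}) and (\ref{Bform}) follow.

For (\ref{rellich}), write $-\cB f/s=j+2f''$, where
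\[
j=sf''+2f'-\frac{3f}{4s}=(sh'+\tfrac12h)+2h .
\]
Since $\int h(sh'+\frac12h)\,\dd s=0$, we have $\int j^2\dd s\ge4H$. By (\ref{parts}),
\[
4\int jf''\dd s=4\int sf''^2\dd s+3T-\tfrac52f'(0)^2 .
\]
Adding these and discarding the terms in $f''^2$ gives (\ref{rellich}).

The series $k=\sum_{n\ge3}2^{n-1}R^{2-n}/n$ shows that $k$ decreases, that $k\le4/(3s)$, and that
\[
\int_0^{298}k\,\dd s\le\tfrac43\ln150+\sum_{n\ge4}\frac4{n(n-3)}=\tfrac43\ln150+\tfrac{22}9<9.13 .
\]
The closed form $k=-R^2\ln N-R-1$ shows that $sk'$ is bounded. From $f'^2=s^2v'^2+(sv^2)'$ we obtain
\[
K=\int ks^2v'^2\dd s-\int sk'v^2\dd s\le\tfrac43T+{\rm const}\,\|f\|^2,
\]
as used in (\ref{narrow}).

Finally we prove (\ref{small}). Suppose that $v$ is a polynomial with non-negative coefficients on $[0,s_0]$. Let $v_0=v(s_0)$, and let subscripts 1 and 2 denote the parts of an integral below and above $s_0$. Below $s_0$ we have $h^2\ge s^2v'^2+(sv^2/4)'$, and $sv'^2$ is non-decreasing. Chebyshev's integral inequality then gives
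\begin{equation}
T_1+\tfrac12v_0^2\le2H_1/s_0 . \label{below}
\end{equation}
Above $s_0$, with $V=\int_{s_0}^\infty v^2\dd s/s$,
\begin{equation}
T_2+\tfrac14V-\tfrac12v_0^2=\int_{s_0}^\infty\frac{h^2}s\,\dd s\le H_2/s_0 . \label{above}
\end{equation}
Adding these gives $T\le2H/s_0$. Equation (\ref{below}) also gives $f'(0)^2\le v_0^2\le4H_1/s_0$.

Below $s_0$ we have $0\le f'\le2h$, with $h$ non-decreasing and $k$ decreasing. Chebyshev's inequality therefore gives $K_1\le4(9.13)H_1/s_0$. Above $s_0$, (\ref{above}) gives
\[
K_2\le\frac43\int_{s_0}^\infty\frac{f'^2}s\,\dd s=\frac43\left(T_2+V-v_0^2\right)
\le\frac43\left(\frac{4H_2}{s_0}+v_0^2\right)\le\frac{16H}{3s_0}.
\]
Hence $K\le42H/s_0$.

\end{document}
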